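# The dimension of Aubry sets for the viscous Vlasov equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The viscous Vlasov equation on the torus $\mathbf T^p$ couples a backward Hamilton–Jacobi equation with a forward Fokker–Planck equation; it is also the system of second order mean field games with quadratic Hamiltonian. We study its long time behaviour without monotonicity or smallness assumptions. If $p\le 3$, every solution is exponentially close, away from the ends of its time interval, to an orbit of one fixed ordinary differential equation. For smooth potentials, the Aubry set is that of a Lagrangian with finitely many degrees of freedom, and it is a Lipschitz graph over finitely many Fourier coefficients of the density. Any volume preserving diffeomorphism of a closed manifold occurs as its dynamics. The restriction on $p$ is sharp: for every $p\ge4$ there is a smooth potential whose Aubry set has infinite dimension.

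## Introduction

We consider a cloud of Brownian particles on $\mathbf T^p=\mathbf R^p/\mathbf Z^p$, each of which chooses its drift so as to minimize an action depending on the density $\rho$ of the cloud. We fix $c\in\mathbf R^p$ and $\beta>0$, and we set $\nu=\frac1{2\beta}$. The equations of motion are

$$\nu\Delta u+\partial_tu-\tfrac12|c-\nabla u|^2-P(t,x,\rho_t)=0,\tag{HJ}$$

$$\nu\Delta\rho-{\rm div}[\rho\,(c-\nabla u)]-\partial_t\rho=0.\tag{FP}$$

The basic example, studied by Bessi in [1], is

$$P(t,x,\rho)=V(t,x)+(W*\rho)(x)\tag{1}$$

with $V\in C(\mathbf T,C^3(\mathbf T^p))$ and $W\in C^3(\mathbf T^p)$ even. We only need the following.

1) $P$ is a continuous map from $\mathbf T\times\mathcal D$ to $C^1(\mathbf T^p)$, where $\mathcal D$ is an $L^1$ neighbourhood of the probability densities, and it has a continuous Fréchet derivative in $\rho$.

2) $P$ is bounded when $\rho$ ranges over the probability densities.

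Solutions are classical, $\rho_t$ is a probability density, and $u$ is taken modulo functions of $t$. A solution defined for all $t\in\mathbf R$ is called entire.

Building on [10] and [11], Bessi found periodic solutions and fixed points of the Hopf–Lax semigroup. This leaves open the main question of any Aubry–Mather theory: what do the orbits do for large times? For monotone couplings there is a turnpike: solutions on $[0,T]$ stay exponentially close to one stationary state [2]. This survives a mild loss of monotonicity [5], and stationary states also attract the equilibria of discounted potential games [13]. In general, however, solutions can oscillate [4], and stationary states need not be optimal [17]. Cardaliaguet and Masoero [3] developed a weak KAM theory for this situation and proved that, in the autonomous case, the renormalized value function converges. We know of no earlier result on the dimension of the invariant sets which replace the stationary state.

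We describe a solution by its *state*

$$z=(\varphi-1,\psi-1),\qquad \varphi=\frac{e^{-\beta u}}{\int e^{-\beta u}},\qquad\psi=\frac{\rho e^{\beta u}}{\int\rho e^{\beta u}}.$$

This is the usual exponential change of variables [12], normalized. The state determines $\rho$ and $\nabla u$. It belongs to the Hilbert space $H$ of the couples of $L^2$ functions with zero mean, whose norm we denote by $|\cdot|$.

**Theorem 1.** *Let $p\le3$ and $\kappa>0$. There are a constant $C$, a finite-dimensional space $E\subset H$ of trigonometric polynomials, with orthogonal projection $\Pi$, and continuous maps*
$$Z\colon\mathbf T\times E\to H,\qquad X\colon\mathbf T\times E\to E,\qquad \Pi Z(t,\xi)=\xi,$$
*of class $C^1$ and uniformly Lipschitz in $\xi$, with the following properties.*

*1) The state of every entire solution is $Z(t,\xi(t))$, where $\dot\xi=X(t,\xi)$.*

*2) If $z$ is the state of a solution on $(0,T)$, with $T>4$, there is an orbit of $\dot\xi=X(t,\xi)$ such that*
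$$|z(t)-Z(t,\xi(t))|\le C\big(e^{-\kappa t}+e^{-\kappa(T-t)}\big),\qquad 2\le t\le T-2.$$
*On $(C,T-C)$, the function $Z(t,\xi(t))$ is itself the state of a solution.*

Nothing here depends on $T$ or on the boundary data, so the theorem applies to all the minimizers of the Hopf–Lax semigroup found in [1]. By point 1), the entire solutions form a compact set of finite dimension, on which the time-one map is Lipschitz and has finite topological entropy.

The graph of $Z$ is an inertial manifold [9] for a problem which is ill-posed in both time directions. Its nearest relatives are Mielke's essential manifolds for elliptic equations in a strip [19], which rely on large spectral gaps. Such gaps do not exist on $\mathbf T^3$. We replace them with the spatial averaging of Mallet-Paret and Sell [15], in the differential form of Kostianko and Zelik [14], and we use one invariant cone for each direction of time.

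We pass to minimizing orbits. Let $\mathcal M$ be the space of Borel probability measures on $\mathbf T^p$ with the weak$*$ topology. We call $\mathcal P\colon\mathbf T\times\mathcal M\to\mathbf R$ a *smooth potential* if, for every integer $s>p/2$, it extends to a function on $\mathbf T\times H^{-s}(\mathbf T^p)$ with bounded continuous derivatives up to order $s$. Its derivative $P=\mathcal P'$ in $\rho$ is a smooth function of $x$, defined up to a constant, and satisfies 1) and 2). For smooth $V$ and $W$, example (1) comes from $\mathcal P=\int(V+\frac12W*\rho)\,d\rho$.

A *closed curve* of period $m\in\mathbf N$ is a map $\rho\in C(\mathbf R/m\mathbf Z,\mathcal M)$, together with a drift $Y\in L^2(d\rho_t\,dt)$, such that $\partial_t\rho=\nu\Delta\rho-{\rm div}(\rho Y)$ weakly. Its action is
$$A=\int_0^m\Big[\int\big(\tfrac12|Y|^2-c\cdot Y\big)d\rho_t-\mathcal P(t,\rho_t)\Big]dt.$$
The *critical value* is $\lambda=-\inf A/m$, the infimum being over all closed curves. The *excess* of a closed curve is $A+\lambda m\ge0$. A curve $\gamma\in C(\mathbf R,\mathcal M)$ is *static* if it is a locally uniform limit of closed curves whose excess tends to zero. The *Aubry set* is the set of the values $\gamma_0$ of the static curves. The same definitions make sense for a finite-dimensional Lagrangian, and for a Tonelli one they give the usual objects [8].

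**Theorem 2.** *Let $p\le3$ and let $\mathcal P$ be a smooth potential. Static curves exist and are the densities of entire solutions. Moreover:*

*1) There are $n$ and $C$ such that any two static solutions satisfy, for all $t$,*
$$\|\rho_t-\rho_t'\|_{C^1}+\|\nabla u_t-\nabla u_t'\|_{C^1}\le C\sum_{|k|\le n}|\hat\rho_t(k)-\hat\rho_t'(k)|.$$

*2) There are a compact set $\mathcal O\subset\mathbf T\times E$, a $C^1$ family of positive densities $\rho(t,\xi)$ indexed by $\mathcal O$, and a continuous Lagrangian $L$ on $\mathcal O\times E$, quadratic and uniformly convex in the velocity, with the following properties. The critical value of $L$ is $\lambda$, and $\xi(\cdot)\mapsto\rho(\cdot,\xi(\cdot))$ is a bijection between the static curves of $L$ and those of $\mathcal P$.*

Point 1) is a strong form of Mather's graph theorem [18]: on the Aubry set, finitely many moments of the density obey a closed differential equation. The next theorem shows how rich this equation can be. It is the analogue of Mañé's embedding of vector fields in Lagrangian flows [16].

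**Theorem 3.** *Let $p\ge1$, $c=0$, and let $f$ be a smooth diffeomorphism of a closed manifold $M$. There are a smooth potential and an embedding $M\subset\mathcal M$ such that the Aubry set is contained in $M$ and contains the nonwandering set of $f$. Every static curve satisfies $\gamma_{1}=f(\gamma_0)$.*

If $f$ preserves a volume, the Aubry set is the whole of $M$. If $f$ has no periodic points, no periodic solution of any integer period attains the critical value.

Our last theorem shows that theorems 1 and 2 fail in every higher dimension.

**Theorem 4.** *Let $p\ge4$ and $c=0$. There is a smooth potential whose Aubry set contains, for every $n$, a homeomorphic copy of $[0,1]^n$.*

This has no counterpart for smooth dissipative semilinear parabolic equations, whose attractors are finite-dimensional whatever $p$ is. Infinite-dimensional sets of bounded solutions were found by Mielke and Zelik [20] for elliptic problems in cylinders. As there and in [7], we move a mode through the spectrum one level at a time. In our case the interaction is infinitely smoothing, and the orbits have to be global minimizers.

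The potentials of theorems 3 and 4 are not of the two-body form (1). We do not know whether (1) can give an infinite-dimensional Aubry set when $p\ge4$.

## §1. A finite-dimensional turnpike

This section contains the proof of theorem 1.

**Definitions.**

- We set $\omega=4\pi^2\nu$ and $\Lambda(w_+,w_-)=(-\nu\Delta w_+,\nu\Delta w_-)$. This operator is self-adjoint on $H$, with eigenvalues $\pm\omega|k|^2$.
- Given $z=(\varphi-1,\psi-1)$, we evaluate $P$ at $\rho=\varphi\psi/\int\varphi\psi$ and set
$$Q_+=-\beta\Big(P-\int P\varphi\Big),\qquad Q_-=\beta\Big(P-\int P\psi\Big),\qquad F(t,z)=(Q_+\varphi,\,Q_-\psi).$$

Up to factors depending on $t$, equations (HJ) and (FP) say that $e^{-\beta u}$ and $\rho e^{\beta u}$ solve, respectively,
$$-\partial_t\varphi=\nu\Delta\varphi+c\cdot\nabla\varphi+\beta P\varphi,\qquad\partial_t\psi=\nu\Delta\psi-c\cdot\nabla\psi+\beta P\psi.\tag{1.1}$$
Thus, if $\varphi,\psi>0$, then $z$ is the state of a solution if and only if
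$$\dot z=\Lambda z-c\cdot\nabla z+F(t,z).\tag{1.2}$$

**Lemma 1.1.** *Let $p$ be arbitrary.*

*1) There is $C_0$ such that, for any solution on $(t-1,t+1)$, the functions $\varphi(t)$ and $\psi(t)$ are $C_0$-Lipschitz and take values in $[1/C_0,C_0]$.*

*These bounds define a compact set $\mathcal K\subset H$. We fix $\delta_0$ and $C_1$ such that $Q_\pm$ and $D_zQ_\pm$, with values in $C^1(\mathbf T^p)$, are defined and bounded by $C_1$ on the $\delta_0$-neighbourhood $\mathcal N$ of $\mathcal K$.*

*2) If $z$ and $z'$ solve (1.2) on $[t-1,t+1]$, with values in $\mathcal K$ and $\mathcal N$ respectively, then*
$$\|z(t)-z'(t)\|_\infty\le C\sup_{|s-t|\le1}|z(s)-z'(s)|.$$

*3) Let $P$ come from a smooth potential, and let $z,z'$ be states of solutions on $[t-1,t+1]$ with values in $\mathcal N$. Then each derivative of $z$ in $(t,x)$ is uniformly bounded at time $t$, and each derivative of $z-z'$ satisfies the estimate of point 2).*

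**Proof.** Since $P$ is bounded, the maximum principle shows that a nonnegative solution $\psi$ of (1.1) is comparable with the free heat evolution of $\psi(t-\frac34)$. Hence it is comparable with the constant $\int\psi(t-\frac34)$ on $[t-\frac12,t]$. Duhamel's formula then bounds its gradient. The same holds for $\varphi$, with time reversed. This proves 1).

Each component of $z-z'$ solves a forward or backward heat equation with bounded potential $Q_\pm(t,z')$. The source is $(Q_+(t,z)-Q_+(t,z'))\varphi$, or its analogue for $\psi$, and it is bounded in the sup norm by $C|z-z'|$. Point 2) follows from the $L^2$–$L^\infty$ smoothing of these equations.

Iterating Duhamel's formula bounds the $x$-derivatives in terms of those of the potentials and of the sources. The time derivatives are then read from the equations. This proves 3). ∎

The hypothesis $p\le3$ enters only through the following result of [15].

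**Lemma 1.2.** *Let $p\le3$ and $K,r>0$. There are arbitrarily large integers $N$ such that any two distinct points of $\{k\in\mathbf Z^p:\,||k|^2-N|\le K\}$ are at distance greater than $r$.*

Given $N$, let $\Pi_+$ and $\Pi_-$ be the projections on the modes $|k|^2>N$ of the first and of the second component of $H$. We set
$$\Pi=1-\Pi_+-\Pi_-,\qquad E=\Pi H,\qquad V_\pm(w)=4|\Pi_\pm w|^2-|w|^2.$$

**Lemma 1.3.** *Let $p\le3$ and $\kappa>0$. There are $N$ and a map $\tilde F\colon\mathbf T\times H\to H$, bounded and continuous together with $D_z\tilde F$ and equal to $F$ near $\mathcal K$, with the following property. If $w$ is the difference of two solutions of*
$$\dot z=\Lambda z-c\cdot\nabla z+\tilde F(t,z),\tag{1.3}$$
*or solves the linearization of (1.3) along a solution, then*
$$\pm\frac d{dt}V_\pm(w)\ge2\alpha_\pm(t)V_\pm(w)+\frac\omega2|w|^2.\tag{1.4}$$
*The functions $\alpha_\pm\ge\kappa$ are continuous and, in the linearized case, do not depend on $w$.*

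**Proof. Step 1.** We truncate $F$. Fix $\epsilon<\delta_0/4$ with $(2C_1+2)\epsilon\le\omega/24$. Since $\int_0 dr/r$ diverges, there is a smooth $\chi_1\colon[0,\infty)\to[0,1]$ which equals $1$ on some interval $[0,2\delta]$, vanishes on $[\epsilon,\infty)$, and satisfies $r|\chi_1'(r)|\le\epsilon$.

Let $R$ be the projection on the modes $|k|>m$, with $m$ so large that $|Rz|\le\delta$ on $\mathcal K$. Let $\chi_0$ be a smooth cutoff on $(1-R)H$, equal to $1$ near $(1-R)\mathcal K$ and supported within $\delta_0/4$ of it. The function
$$\chi(z)=\chi_0(z-Rz)\,\chi_1(|Rz|)$$
is supported inside $\mathcal N$. We set $\tilde F=\chi F$ and $a_\pm=\chi\int Q_\pm\,dx$. Let $C_2$ bound $|a_\pm|$ and $\|D_z\tilde F\|$, and fix an integer $K$ with
$$\omega K\ge\frac\omega4+6C_2+\frac{288C_2^2}\omega.$$

**Step 2.** Let $J_\pm$ be the projections on the modes $||k|^2-N|\le K$ of the two components. We show that, for arbitrarily large $N$,
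$$\|J_\pm D_z\tilde F\,J_\pm-a_\pm J_\pm\|\le\frac\omega{24}\quad\text{on }\mathbf T\times H.\tag{1.5}$$
Let $N-K>m^2$ and $w=J_+w$. Then
$$J_+D_z\tilde Fw=\chi J_+(Q_+w)+\chi J_+\big((D_zQ_+w)\varphi\big)+(D\chi\,w)J_+(Q_+\varphi).$$
If $g\in C^1$, the function $g\cdot(\varphi-R\varphi)$ has $H^1$ norm at most $C\|g\|_{C^1}$. Hence
$$|J_+(g\varphi)|\le\|g\|_{C^1}\big(|Rz|+o(1)\big)\quad\text{as }N\to\infty,$$
uniformly on the support of $\chi$. On this support $|Rz|\le\epsilon$ and $|D\chi\,w|\le|\chi_1'(|Rz|)|\,|w|$. So each of the last two terms has norm at most $(C_1\epsilon+o(1))|w|$.

For the first term, $Q_+$ is within $\epsilon$, in the sup norm, of a Fejér mean whose frequencies have length at most $r$, with $r$ independent of $(t,z)$. If $N$ is given by lemma 1.2, multiplication by this mean acts on the range of $J_+$, after projection, as the scalar $\int Q_+$. This proves (1.5) for $J_+$, and the proof for $J_-$ is the same. We fix such an $N$ with $\lambda_*:=\omega(N+\frac12)\ge\kappa+C_2$.

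**Step 3.** We have $\dot w=\Lambda w-c\cdot\nabla w+B(t)w$, where $B$ is the average of $D_z\tilde F$ over a segment, possibly reduced to a point. We average $a_\pm$ in the same way, so that (1.5) holds for $B$. Let $\sigma=4\Pi_+-1$. It has the sign of $\Lambda-\lambda_*$ and commutes with the skew operator $c\cdot\nabla$. Thus
$$\tfrac12\tfrac d{dt}V_+-(\lambda_*+a_+)V_+=\langle\sigma w,(\Lambda-\lambda_*)w\rangle+\langle\sigma w,(B-a_+)w\rangle.$$
Write $w_1=J_+w$ and $w_2=w-w_1$. The right hand side is at least
$$\frac\omega2|w_1|^2+\omega K|w_2|^2-3\Big(\frac\omega{24}|w_1|^2+4C_2|w_1||w_2|+2C_2|w_2|^2\Big)\ge\frac\omega4|w|^2,$$
by the choice of $K$. This is (1.4) for $V_+$, with $\alpha_+=\lambda_*+a_+$. Reversing time gives it for $V_-$, with $\alpha_-=\lambda_*-a_-$. ∎

We call *central* a solution of (1.3) on $\mathbf R$ for which $\Pi_\pm z$ are bounded.

**Lemma 1.4.** *For each $(t_0,\xi)\in\mathbf R\times E$ there is a unique central solution with $\Pi z(t_0)=\xi$. The map $Z(t_0,\xi)=z(t_0)$ is continuous, $1$-periodic in $t_0$ and $\sqrt2$-Lipschitz in $\xi$. Its derivative $D_\xi Z$ exists and is continuous, and $\Pi_\pm Z$ are bounded.*

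**Proof.** Let $\Lambda_c=\Lambda-c\cdot\nabla$. We look for a fixed point of
$$z\mapsto e^{(t-t_0)\Lambda_c}\xi+\int_{t_0}^te^{(t-s)\Lambda_c}\Pi\tilde F\,ds+\int_{-\infty}^te^{(t-s)\Lambda_c}\Pi_-\tilde F\,ds-\int_t^{\infty}e^{(t-s)\Lambda_c}\Pi_+\tilde F\,ds,$$
where $\tilde F=\tilde F(s,z(s))$. This map is continuous on $C(\mathbf R,H)$ for locally uniform convergence. Since $\tilde F$ is bounded, its image is locally bounded in $H^1$ and equicontinuous, hence relatively compact. The Schauder–Tychonoff theorem gives a central solution, with a uniform bound on $\Pi_\pm z$.

Let $w$ be the difference of two central solutions. Then $V_\pm(w)$ are bounded from above. By (1.4), a positive value would grow exponentially in one time direction, so $V_\pm(w)\le0$ on $\mathbf R$. Adding the two inequalities, we get $|w|^2\le2|\Pi w|^2$. This gives uniqueness and the Lipschitz bound. Periodicity and continuity follow from uniqueness and from the compactness above. Moreover, $\xi=\Pi z$ solves
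$$\dot\xi=X(t,\xi):=\Lambda_c\xi+\Pi\tilde F(t,Z(t,\xi)).$$

To prove differentiability, let $\mathcal W$ be the set of the solutions of the equation linearized along $z$ which satisfy $V_\pm(w)\le0$ on $\mathbf R$. By (1.4), the condition $V_+(w)\le0$ on $\mathbf R$ is equivalent to
$$\int_{t_0}^\infty e^{-2\int_{t_0}^t\alpha_+}|w(t)|^2dt<\infty,$$
and similarly for $V_-$. Hence $\mathcal W$ is a vector space, on which $w\mapsto\Pi w(t_0)$ is injective.

Consider the difference quotients of the central solutions in a direction $\eta\in E$. They are locally bounded because $X$ is Lipschitz, and relatively compact by parabolic smoothing. Any limit lies in $\mathcal W$ and has $\Pi w(t_0)=\eta$. So the limit is unique and linear in $\eta$. The same compactness argument shows that it is continuous in $(t_0,\xi)$. ∎

**Proof of theorem 1.** The state of an entire solution stays in $\mathcal K$, so it is central. This proves point 1).

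Let $z$ be as in point 2). It solves (1.3) on $[1,T-1]$. Set $d(t)=z(t)-Z(t,\Pi z(t))$, so that $\Pi d=0$. We choose $\tau$ as follows. If $|\Pi_+d|-|\Pi_-d|$ has a zero in $[1,T-1]$, we let $\tau$ be such a zero. If it is everywhere positive we take $\tau=1$, and if it is everywhere negative we take $\tau=T-1$. Then $V_+(d(\tau))\ge0$ if $\tau<T-1$, and $V_-(d(\tau))\ge0$ if $\tau>1$.

Let $y$ be the central solution with $\Pi y(\tau)=\Pi z(\tau)$, and let $w=z-y$. By (1.4), $V_+(w)$ stays nonnegative after $\tau$, and $V_-(w)$ before $\tau$. Both are bounded from above, because $\Pi_\pm w$ are bounded. Integrating (1.4), we get
$$\int_1^\tau e^{2\kappa t}|w|^2dt+\int_\tau^{T-1}e^{2\kappa(T-t)}|w|^2dt\le C.$$
Duhamel's formula, used forward for the second component and backward for the first, gives $|w(t)|\le C\int_{t-1}^{t+1}|w|$. The estimate of point 2) follows.

Far enough from $0$ and $T$, this estimate places $y$ in the region where $\tilde F=F$. By point 2) of lemma 1.1, its functions $\varphi,\psi$ are positive there. Thus $y$ is the state of a solution. ∎

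## §2. The Aubry set

In this section $\mathcal P$ is a smooth potential. The two lemmas hold for all $p$.

**Lemma 2.1.** *1) For each $m$, the action has a minimum on the closed curves of period $m$, attained at an entire solution.*

*2) Let $\gamma$ be static and $R\in\mathbf N$. There are closed curves $(\rho^j,c-\nabla u^j)$, of periods $m_j>2R$, whose excess tends to zero and which converge to $\gamma$ on $[-R,R]$. They solve (HJ)–(FP) with $P+e_j$ in place of $P$, where $e_j(t,x)$ vanishes for $t\in[R,m_j-R]$ and tends to zero uniformly with all its $x$-derivatives.*

*3) Every static curve is the density of an entire solution.*

**Proof.** We prove 2); point 1) is the same argument without penalization. Take closed curves as in the definition of a static curve. Running through each of them $2R+1$ times, we can suppose that $m_j>2R$. Among the closed curves of period $m_j$ we minimize
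$$A+\lambda m_j+\int_{-R}^R(R^2-t^2)\sum_ke^{-|k|}|\hat\rho_t(k)-\hat\gamma_t(k)|^2dt.$$
A minimizer $\rho^j$ exists, because the kinetic energy is convex and lower semicontinuous in $(\rho,\rho Y)$, and curves of bounded energy are equicontinuous. The minimum tends to zero, so both the excess and the penalization do.

Take convex combinations of $(\rho^j,\rho^jY^j)$ with another closed curve. We find that $\rho^j$ also minimizes
$$\iint\big(\tfrac12|Y|^2-c\cdot Y-P^j\big)\,d\rho_t\,dt,\qquad P^j(t,x)=P(t,x,\rho^j_t)+e_j(t,x),$$
where $-e_j$ is the derivative of the penalization at $\rho^j$.

The potential $P^j$ is periodic and continuous in $t$, and smooth in $x$. For such a potential, (HJ) has a classical solution $u^j$ with periodic gradient, and (FP) with drift $c-\nabla u^j$ has a unique periodic weak solution, which is classical ([11]; [1], lemmas 1.5 and 1.7). Testing the equation of a closed curve with $u^j$, we see that the last functional equals a constant plus
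$$\frac12\iint|Y-c+\nabla u^j|^2d\rho_t\,dt.$$
Hence $Y^j=c-\nabla u^j$.

By the proof of lemma 1.1, $\rho^j$ and $\nabla u^j$ are bounded with all their $x$-derivatives, and so are their first time derivatives. Since the penalization tends to zero, $\rho^j\to\gamma$ on $[-R,R]$ and $e_j\to0$. Passing to the limit, $\gamma$ is the density of a solution on $(-R,R)$. By (FP), a positive density determines $\nabla u$, so these solutions agree as $R$ grows. This proves 3). ∎

**Lemma 2.2.** *Static curves exist.*

**Proof.** Let $\delta>0$. The densities of the entire solutions are covered by a finite number $n$ of sets of diameter $\delta$ in $C^1$. Take a minimizer of period $m$, with $m$ large and excess at most $\delta m/(n+1)$.

In each block of $n+1$ consecutive integer times, two of its densities are $\delta$-close. We cut out the arc between them, and close both this arc and the remaining curve by linear interpolation of the difference, at a cost $C\delta$. We obtain $\lfloor m/(n+1)\rfloor$ closed curves, and a remainder whose excess is nonnegative. So one of them has excess at most $C'\delta$.

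By point 1) of lemma 2.1, there are therefore periodic entire solutions with arbitrarily small excess. A subsequence converges to a static curve. ∎

**Proof of theorem 2.** We first prove point 1), by Mather's crossing argument.

**Step 1.** We take two static solutions and argue at time $0$; the constants do not depend on this choice. Let $j=\rho(c-\nabla u)$ denote the flux. We denote by $\delta$ the difference and by a bar the mean of a quantity over the two solutions, and we set
$$D=|\delta z(0)|,\qquad d=\|\delta\rho(0)\|_{C^1}.$$
By theorem 1, $|\delta z|\le CD$ on $[-2,2]$. By lemma 1.1, each derivative of $\delta\rho$, $\delta\nabla u$ and $\delta j$ is $O(D)$ on $[-1,1]$. Since $\nabla u=c-j/\rho$, we also have
$$D\le C\big(d+\|\delta j(0)\|_{L^2}\big).\tag{2.1}$$

For small $\tau>0$, let $\eta$ be affine in $t$, with $\eta(-\tau)=\delta\rho(-\tau)$ and $\eta(\tau)=-\delta\rho(\tau)$. Let $\iota=\nu\nabla\eta-\nabla\Delta^{-1}\partial_t\eta$. By Taylor's formula,
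$$\|\eta\|_{C^1}+\|\delta\rho\|_{C^1}+\|\iota\|_{L^2}\le C(d/\tau+\tau D)\quad\text{on }[-\tau,\tau].\tag{2.2}$$
The two curves $\bar\rho\pm\frac12\eta$, with fluxes $\bar j\pm\frac12\iota$, solve the Fokker–Planck equation. They are bounded away from zero for small $\tau$, and each goes from one static solution to the other.

The sum of their actions on $[-\tau,\tau]$ is at least that of the two static solutions. Otherwise, the same switch applied to the closed curves of lemma 2.1 would merge them into a closed curve with negative excess.

Set $Y_*=\bar j/\bar\rho$. At each time, the sum of the two Lagrangians minus twice that of $(\bar\rho,\bar j)$ is
$$\frac18\int|\iota-\eta Y_*|^2\Big(\frac1{\bar\rho+\eta/2}+\frac1{\bar\rho-\eta/2}\Big)dx+O(\|\eta\|_{L^2}^2).$$
For the static solutions we have the same formula, with $(\delta\rho,\delta j)$ in place of $(\eta,\iota)$. Comparing the two and using (2.2), we get
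$$\int_{-\tau}^\tau\|\delta j\|_{L^2}^2\,dt\le C\tau(d/\tau+\tau D)^2.$$
As $\delta j(t)=\delta j(0)+O(\tau D)$, formula (2.1) gives $D\le C(d/\tau+\tau D)$. Fixing $\tau$ small, we find $D\le Cd$.

Finally, all the derivatives of $\delta\rho(0)$ are $O(D)$. Hence $d\le C_n\sum_{|k|\le n}|\widehat{\delta\rho}(0,k)|+\epsilon_nD$ with $\epsilon_n\to0$. Point 1) follows for $n$ large.

**Step 2.** We define $L$. Let $\mathcal O$ be a small compact neighbourhood of the set of the points $(t,\Pi z(t))$, where $z$ is the state of an entire solution. By lemma 1.1, the central solution through $(t,\xi)\in\mathcal O$ is the state of a solution on $[t-1,t+1]$. We call $\rho(t,\xi)$ and $u(t,\xi)$ its values at time $t$.

By lemma 1.4, point 3) of lemma 1.1 and interpolation, $\rho$ and $\nabla u$ are $C^1$ functions of $\xi$ with values in any $C^k(\mathbf T^p)$. They are also $C^1$ along the orbits of $X$, hence in $(t,\xi)$. We set
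$$Y=c-\nabla u-\frac1\rho\nabla\Delta^{-1}\big[D_\xi\rho\,(v-X)\big],$$
$$L(t,\xi,v)=\int\big(\tfrac12|Y|^2-c\cdot Y\big)\rho\,dx-\mathcal P(t,\rho)+|v-X|^2.$$
If $\xi$ is a closed $H^1$ curve in $\mathcal O$, then $\rho(t,\xi(t))$ is a closed curve with drift $Y$, and
$$\int_0^mL\,dt=A+\int_0^m|\dot\xi-X|^2dt.\tag{2.3}$$
The minimizers of lemma 2.1 come from orbits of $X$. Hence $L$ has critical value $\lambda$. By (2.3), a static curve of $L$ is an orbit of $X$, and its image is static. The image determines the state, and thus $\xi$.

**Step 3.** It remains to prove surjectivity. Let $\gamma$ be static, with state $z$. Let $z^j$ be the states given by point 2) of lemma 2.1, and set
$$\xi^j=\Pi z^j,\qquad d_j(t)=|z^j(t)-Z(t,\xi^j(t))|.$$
Every limit of integer translates of the $z^j$ is the state of an entire solution. Hence $\xi^j$ lies in $\mathcal O$ for large $j$, and $d_j\to0$ uniformly.

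On $[R,m_j-R]$ we have $e_j=0$, so theorem 1 gives
$$d_j(t)\le C\big(e^{-\kappa(t-R)}+e^{-\kappa(m_j-R-t)}\big).$$
Therefore $\int_0^{m_j}d_j^{1/2}dt\to0$.

Now $\dot\xi^j-X=O(d_j+\|e_j\|_\infty)$. By interpolation, $z^j-Z(t,\xi^j)$ is $O(d_j^{1/2})$ in $H^1$. So the $L$-action of $\xi^j$ differs from the action of $\rho^j$ by at most
$$C\int_0^{m_j}\big(d_j^{1/2}+\|e_j\|_\infty\big)dt\to0.$$
Thus the excess of $\xi^j$ tends to zero, and $\xi^j\to\Pi z$ on $[-R,R]$. Since $R$ is arbitrary, $\Pi z$ is static for $L$. ∎

## §3. Prescribing the dynamics

From now on $c=0$. We first collect some tools, which we shall also use in section 4.

Convolving $(\rho,\rho Y)$ with a positive kernel in $(t,x)$ does not increase the kinetic energy. Thus, in the definitions of $\lambda$ and of static curves, it suffices to consider smooth positive closed curves. For them we set $v=Y-\nu\nabla\log\rho$, so that $\partial_t\rho+{\rm div}(\rho v)=0$. The cross term in $\int|Y|^2\rho$ is a multiple of the time derivative of the entropy, and therefore
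$$A=\int_0^m\Big[\frac12\int|v|^2\rho+U(t,\rho)\Big]dt,\qquad U=I-\mathcal P,\qquad I(\rho)=\frac{\nu^2}2\int|\nabla\log\rho|^2\rho.\tag{3.1}$$
We shall prescribe $U$, taking care that $I-U$ is a smooth potential.

Since $\mathcal M$ is compact and $H^{-s}$ has smooth bump functions, smoothness is a local property on $\mathcal M$. It is preserved by products and by the implicit function theorem with finitely many unknowns. The smooth potentials form a Fréchet space.

For a smooth $S(t,\rho)$ we set $G[S]=\partial_tS+\frac12\int|\nabla S'|^2d\rho$, which is again smooth. Along a curve,
$$\frac12\int|v|^2\rho+G[S]=\frac12\int|v-\nabla S'|^2\rho+\frac d{dt}S(t,\rho_t).\tag{3.2}$$

For a smooth positive density $r$, integration by parts and the Poincaré inequality for $\sqrt{\rho/r}$ give
$$I(\rho|r):=\frac{\nu^2}2\int\Big|\nabla\log\frac\rho r\Big|^2\rho=I(\rho)+2\nu^2\int\frac{\Delta\sqrt r}{\sqrt r}\rho\ \ge\ c_0\|\rho-r\|^2_{L^1}.\tag{3.3}$$
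Here $c_0>0$ depends only on $\nu$ and on upper and lower bounds for $r$. In particular, $I(\rho)-I(\rho|r)$ is smooth in $\rho$, even when $r$ depends smoothly on $\rho$.

Let $\Sigma$ be a finite-dimensional manifold of smooth positive densities. A tangent vector at $r$ can be written as $-{\rm div}(r\nabla\vartheta)$ with $\int\vartheta=0$. We give it the squared norm $\int|\nabla\vartheta|^2r$; this is Otto's metric [21].

**Lemma 3.1.** *Let $\pi$ be a smooth retraction of an open subset of $\mathcal M$ onto $\Sigma$. Every $\sigma\in C^\infty(\mathbf T\times\Sigma)$ has a smooth extension $\tilde\sigma$, linear and continuous in $\sigma$, such that $-{\rm div}(r\nabla\tilde\sigma')$ is the gradient of $\sigma(t,\cdot)$ at each $r\in\Sigma$.*

**Proof.** Let $\vartheta(t,r)$ correspond to this gradient, and set
$$\tilde\sigma(t,\rho)=\sigma(t,\pi\rho)+\int\vartheta(t,\pi\rho)\,d(\rho-\pi\rho).$$
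Differentiate at a point of $\Sigma$. The two terms containing $D\pi$ cancel, because $d\sigma(\eta)=\int\vartheta\eta$ for every tangent vector $\eta$. Hence $\tilde\sigma'=\vartheta$ on $\Sigma$. ∎

**Proof of theorem 3.** Embed $M$ in a small ball around $0\in\mathbf R^n$. For small $q\in\mathbf R^{2n}$, let $r_q$ be the image of the Lebesgue measure under
$$x_1\mapsto x_1+\sqrt2\sum_{i=1}^{2n}q_i\sin(2\pi ix_1).$$
These densities form a manifold $\Sigma$. The first $2n$ cosine coefficients are coordinates on it, and they define a retraction $\pi$. The velocity field induced by $\dot q$ is an odd function of $x_1$, hence a gradient, and its squared norm in $L^2(r_q)$ is $|\dot q|^2$. So we can identify $\Sigma$ with a Euclidean ball.

Let $\alpha\colon[0,1]\to[0,\pi]$ be smooth and equal to $0,\frac\pi2,\pi$ near $0,\frac12,1$ respectively. For $a\in M$ we set
$$\iota_t(a)=\begin{cases}(a\cos\alpha,\ f(a)\sin\alpha),&t\le\frac12,\\ (-f(a)\cos\alpha,\ f(a)\sin\alpha),&t\ge\frac12.\end{cases}$$
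Each $\iota_t$ is an embedding, and $\iota_1=\iota_0\circ f$. So the points $(t,\iota_t(a))$ form a closed submanifold $\mathcal S$ of $\mathbf T\times\Sigma$, the suspension of $f$.

The form $\partial_t\iota_t\cdot d_a\iota_t$ is exact. It is the differential of $\frac12\dot\alpha\sin\alpha\cos\alpha\,(|f(a)|^2-|a|^2)$ for $t\le\frac12$, and it vanishes afterwards. We extend this primitive to a function $\sigma$ on $\mathbf T\times\Sigma$, choosing the normal derivatives so that $\nabla_q\sigma=\partial_t\iota_t$ on $\mathcal S$.

Let $w\ge0$ be smooth on $\mathbf T\times\Sigma$ and vanish exactly on $\mathcal S$. Let $\zeta$ be a cutoff supported in the domain of $\pi$ and equal to $1$ near all the sets $\iota_t(M)$. We set
$$S=\zeta\tilde\sigma,\qquad U_0=\zeta\big[I(\rho|\pi\rho)+w(t,\pi\rho)\big]+(1-\zeta)\big[I(\rho)+1\big],\qquad U=U_0+G[S].$$
Then $I-U$ is smooth, and by (3.1) and (3.2)
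$$A=\int_0^m\Big[\frac12\int|v-\nabla S'|^2\rho+U_0\Big]dt\ge0.\tag{3.4}$$
The integrand vanishes along the orbits $t\mapsto\iota_t(a)$.

Let $a$ be nonwandering. There are orbit segments of $f$ which begin and end arbitrarily near $a$. Closing them in $\Sigma$, we get closed curves whose action tends to zero. Hence $\lambda=0$ and the orbit of $a$ is static.

Conversely, let $\gamma$ be static. By (3.3) and (3.4), its graph lies in $\mathcal S$ and it solves $\partial_t\gamma+{\rm div}(\gamma\nabla S')=0$. Thus it is one of the orbits above. The embedding of the statement is $\iota_0$. ∎

## §4. An Aubry set of infinite dimension

Let $p\ge4$, and write $x=(x_1,y)$ with $y=(y_1,\dots,y_{p-1})$.

The idea is the following. A background density $r(x_1)$ drifts slowly along a closed curve $\Gamma_n$, and carries $n$ small perturbations which at first all grow in time. One after the other, each perturbation is lowered through the spectrum to a fixed low mode, turned into a decaying one, and raised again. This gives an $n$-parameter family of heteroclinic orbits. Only the reversal needs an interaction of order one, and this interaction is the same for all $n$.

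**Definitions.**

- For a positive density $r$ we set $\mathcal L_rf=\frac\nu r\,{\rm div}(r\nabla f)$. If $r=r(x_1)$ is even, $\mu(r)$ denotes the least eigenvalue of $-\mathcal L_r$ on odd functions of $x_1$. It is simple; we call $g_r$ its eigenfunction, positive on $(0,\frac12)$ and normalized in $L^2(r)$. For $k\in\mathbf Z^{p-1}$, the functions
$$\cos(2\pi k\cdot y),\qquad g_r(x_1)\cos(2\pi k\cdot y)\tag{4.1}$$
are eigenfunctions of $-\mathcal L_r$, with eigenvalues $\omega|k|^2$ and $\mu(r)+\omega|k|^2$.

- Conjugation by $\sqrt r$ turns $-\mathcal L_r$ into a Schrödinger operator with ground state $\sqrt r$. Every smooth even potential arises in this way, up to a constant. Hence $\mu$ takes every value in $[\omega,\infty)$: it equals $\omega$ for $r=1$, and it is large for a narrow, deep well. It has no critical points, since its derivative with respect to the potential is $(g_r^2-1)r\not\equiv0$.

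- We can therefore fix an affine space of even functions of $x_1$ with integral $1$, of finite dimension at least $3$, and a bounded convex open subset $B$ of it, with two properties. The closure of $B$ consists of smooth positive densities. For $j=1,\dots,8$, the set $B$ contains a small piece of hypersurface $H_j$ on which $\mu=j\omega$. We denote by $b=b(\rho)$ the $L^2$ projection on this affine space. It depends only on the $x_1$-marginal of $\rho$.

- We fix a nonconstant affine function $\ell$ on $B$ and a flow box $\mathcal B\subset B$ of its gradient for Otto's metric, disjoint from the $H_j$. After normalizing $\ell$, the box consists of the gradient lines through a small closed disc of $\{\ell=0\}$, between $\ell=-3$ and $\ell=3$. The lines through a smaller concentric disc are called *axial*.

- Let ${\rm sg}$ be a smooth odd function, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$, with ${\rm sg}'(0)>0$. We set $\varkappa={\rm sg}(\tilde\ell)$, where $\tilde\ell$ is given by lemma 3.1 with $\pi=b$. It too depends only on the $x_1$-marginal.

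- We set $h_*=\cos(4\pi y_2)$ and $s_m=\sin(2\pi(m+1)y_1)$. When the $y_2$-marginal of $\rho$ is nearly uniform, we call $q=q(\rho)$ the small solution of $\partial_q\int\log(1+qh_*)\,d\rho=0$. We set $\mathcal E=\nu\int\log(1+qh_*)\,d\rho$. Then $\mathcal E'=\nu\log(1+qh_*)$, and $\mathcal E>0$ if $q\neq0$.

The part of the potential which does not depend on $n$ is
$$U_0=\zeta_0I+\zeta_1U_1+\zeta_2U_2,\qquad U_1=I(\rho|b),\qquad U_2=I\big(\rho\,|\,b\,(1+qh_*)\big)+G[\varkappa\mathcal E].$$
Here the $\zeta_i$ form a smooth partition of unity on $\mathcal M$, each supported where its term is defined. Near $\bar B$ we ask that $\zeta_0=0$, and that $\zeta_2$ be a function of $b$ supported in the interior of $\mathcal B$ and equal to $1$ near the part $|\ell|\le2$ of the axial lines. By (3.3), $U_0\ge0$ and $I-U_0$ is smooth.

The next lemma is the only place where we need the full strength of $p\ge4$.

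**Lemma 4.1.** *There are embedded closed curves $\Gamma_n=\{r_\theta\}\subset B$, for $n\ge1$, with disjoint closed tubular neighbourhoods. The curve $\Gamma_n$ is divided into $2n$ consecutive arcs. For $1\le i\le n$, arcs $i$ and $n+i$ each carry a smooth family $h_\theta\ne0$ of eigenfunctions of $\mathcal L_{r_\theta}$, and the following holds.*

*a) $\int h_\theta\,dy=0$, and $\int h_\theta s_m\,dy=0$ for $m\ne i$.*

*b) $h_\theta=s_i$ near the ends of the arc.*

*c) The arc meets $\mathcal B$ in exactly one axial line, near which $h_\theta=h_*$. Along this line, $\ell$ decreases on arc $i$ and increases on arc $n+i$.*

**Proof.** While two independent eigenfunctions have the same eigenvalue, we can pass from one to the other by linear interpolation. In this way we go from $s_i$ to $\cos(2\pi(i+1)y_1)$, and between two cosines with the same $|k|$, anywhere in $B$.

By Legendre's theorem, every positive integer congruent to $1$ modulo $4$ is a sum of three squares. Let $4\le l<l'$ be consecutive sums of three squares; then $l'\le l+4$. Choose $l_0\equiv1\pmod 4$ with $l-4\le l_0<l$, and vectors $k,k',k_0\in\mathbf Z^{p-1}$ of squared lengths $l,l',l_0$.

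While $r_\theta$ runs along $H_{l'-l_0}$, formula (4.1) lets us pass from $\cos(2\pi k'\cdot y)$ to $g_{r_\theta}\cos(2\pi k_0\cdot y)$. We then move $r_\theta$ to $H_{l-l_0}$, and there we pass to $\cos(2\pi k\cdot y)$. After finitely many such moves we reach $h_*$. We cross $\mathcal B$, and repeat the moves in reverse order. Point a) holds because, apart from $s_i$, we only use cosines with nonzero frequency in $y$.

It remains to find closed curves which run along short arcs of the $H_j$ and along axial lines, in a prescribed order. Since $\dim B\ge3$, the box and finitely many thin tubes do not disconnect $B$. If the tubes are thin enough, they leave free an open part of each $H_j$ and an open set of axial lines. So we can choose the curves and their tubes inductively. ∎

We fix $n$ and let $a\in\mathbf R^n$ be small. On arc $i$ we set
$$f_+=\sum_{m>i}a_ms_m,\qquad f_-=\sum_{m<i}a_ms_m.$$
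On arc $n+i$ we exchange these two definitions. Let $\tau_\theta$ be a cutoff equal to $1$ near the axial line and supported where $h_\theta=h_*$. The point of the axial line where $\ell=0$ cuts the arc into two parts. On the part adjacent to $\ell>0$ we set
$$\Phi=1+f_++a_ih_\theta(1+\tau_\theta f_+),\qquad\Psi=1+f_-,$$
and on the other part
$$\Phi=1+f_+,\qquad\Psi=1+f_-+a_ih_\theta(1+\tau_\theta f_-).$$
These definitions agree at the junctions of the arcs. Near the axial line, both give $\Phi\Psi=(1+f_+)(1+f_-)(1+a_ih_*)$. So $\Phi\Psi$ is smooth on the whole curve.

On each part, $\Phi$ and $\Psi$ depend on disjoint sets of the $a_m$, and only one of them depends on $(\theta,x_1)$. Let $\mu_m$ be the eigenvalue of $s_m$ for $m\neq i$, and of $h_\theta$ for $m=i$. Lemma 4.1 gives
$$\int\Phi\Psi\,dy=1,\qquad\mathcal L_{r_\theta}\Phi=-\sum_m\mu_ma_m\partial_{a_m}\Phi,\qquad\mathcal L_{r_\theta}\Psi=-\sum_m\mu_ma_m\partial_{a_m}\Psi.\tag{4.2}$$

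Let $\Sigma_n$ be the set of the densities $r_\theta\Phi\Psi$. For $\rho$ near $\Gamma_n$, let $r_{\theta(\rho)}$ be the point of $\Gamma_n$ nearest to $b(\rho)$ in $L^2$. Let $a(\rho)$ be the small solution of
$$\partial_a\int\log(\Phi\Psi)\,d\rho=0.\tag{4.3}$$
The implicit function theorem applies: at $\rho=r_\theta$ and $a=0$, the Hessian is minus the Gram matrix of $h_\theta$ and of the $s_m$, $m\ne i$. By the first formula of (4.2), the map $(\theta,a)$ sends each point of $\Sigma_n$ to its own parameters. Hence $\Sigma_n$ is an embedded manifold, and we have a smooth retraction $\pi$ onto it.

Evaluating at $(\theta(\rho),a(\rho))$, we set
$$S_n=\nu\int\log\frac\Phi\Psi\,d\rho\tag{4.4}$$
away from the part $|\ell|\le1$ of the axial lines, and
$$S_n=\nu\int\log\frac{1+f_+}{1+f_-}\,d\rho+\varkappa\mathcal E\tag{4.5}$$
near the axial lines. On the overlap we have $a_i=q$ and $\varkappa=\pm1$, so the two formulas agree. Thus $S_n$ is smooth near $\Gamma_n$, and it vanishes on $\Gamma_n$.

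Let $w_n(b)\ge0$ be smooth, supported in the tube of $\Gamma_n$, and equal near $\Gamma_n$ to a positive multiple of ${\rm dist}(b,\Gamma_n)^2$. We take these functions so small that $\sum w_n$ is a smooth potential, and we set $U_*=U_0+\sum_n w_n$.

**Lemma 4.2.** *1) Near $\Gamma_n$ we have $U_*\ge G[S_n]$, with equality on $\Sigma_n$.*

*2) The vector field $-{\rm div}(\rho\nabla S_n')$ is tangent to $\Sigma_n$ and vanishes on $\Gamma_n$. Near the junctions of the arcs it reads $\dot\theta=0$, $\dot a_m=\pm\mu_ma_m$, with the plus sign if $a_m$ appears in $\Phi$.*

**Proof.** For any positive $r,\Phi,\Psi$ we have
$$I(\rho|r)-\frac{\nu^2}2\int\Big|\nabla\log\frac\Phi\Psi\Big|^2\rho=I(\rho|r\Phi\Psi)-\nu\int\Big(\frac{\mathcal L_r\Phi}\Phi+\frac{\mathcal L_r\Psi}\Psi\Big)\rho.\tag{4.6}$$
To see this, expand the square in $I(\rho|r\Phi\Psi)$ and use
$$-\nu\int\nabla\log\frac\rho r\cdot\nabla\log\Phi\ \rho=\int\Big(\frac{\mathcal L_r\Phi}\Phi-\nu|\nabla\log\Phi|^2\Big)\rho,$$
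together with the same identity for $\Psi$.

**Step 1.** We work where (4.4) holds, which includes the region $\zeta_1\neq0$. Let $d=\|\rho-\pi\rho\|_{L^1}$. Since $b(\pi\rho)=r_\theta$, we have $b-r_\theta=O(d)$. By (4.3),
$$S_n'=\nu\log\frac\Phi\Psi+e\,\theta',\qquad e=\nu\int\partial_\theta\log\frac\Phi\Psi\,d\rho,$$
where the derivative $\theta'$ of $\theta(\rho)$ is a function of $x_1$ alone.

Differentiate the first formula of (4.2) in $\theta$ and in $x_1$, recalling that only one factor depends on these variables. We find that, for any function $g(x_1)$, the three functions
$$\partial_\theta\log(\Phi/\Psi),\qquad g\,\partial_{x_1}\log\Phi,\qquad g\,\partial_{x_1}\log\Psi\tag{4.7}$$
have zero integral against $\pi\rho$. If $|g|\le1$ they are $O(|a|)$, so their integrals against $\rho$ are $O(|a|d)$. In particular $e=O(|a|d)$, and
$$G[S_n]=\frac{\nu^2}2\int\Big|\nabla\log\frac\Phi\Psi\Big|^2\rho+O(|a|^2d^2).$$

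We apply (4.6) with $r=b$. By (4.2) and (4.3), its last term would vanish if $\mathcal L_b$ were replaced by $\mathcal L_{r_\theta}$. Moreover $\mathcal L_b-\mathcal L_{r_\theta}=g(x_1)\partial_{x_1}$ with $g=O(d)$. By (4.7), this term is $O(|a|d^2)$. Using (3.3), we get
$$U_1+w_n-G[S_n]=I(\rho|b\Phi\Psi)+w_n+O(|a|d^2)\ge(c_n-C_n|a|)\,d^2$$
with $c_n>0$. So the left hand side is nonnegative near $\Gamma_n$. It vanishes on $\Sigma_n$, where $d=0$ and $b=r_\theta$.

On $\Sigma_n$ we have $e=0$, and thus
$$-{\rm div}(\rho\nabla S_n')=r_\theta(\Phi\,\mathcal L_{r_\theta}\Psi-\Psi\,\mathcal L_{r_\theta}\Phi).$$
By (4.2), this is the tangent vector $\dot\theta=0$, $\dot a_m=\pm\mu_ma_m$.

**Step 2.** We work where (4.5) holds, which includes the region $\zeta_2\ne0$. Here
$$S_n'=\nu\log\frac{1+f_+}{1+f_-}+\varkappa\,\nu\log(1+qh_*)+\mathcal E\varkappa'.$$
The three terms depend on $y_1$, $y_2$ and $x_1$ respectively, so their gradients are orthogonal. We apply (4.6) with $r=b(1+qh_*)$ and with $1+f_\pm$ in place of $\Phi,\Psi$. Its last term vanishes by (4.3), and we get
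$$U_2-G[S_n]=I\big(\rho\,|\,b(1+qh_*)(1+f_+)(1+f_-)\big)\ge0,$$
with equality on $\Sigma_n$.

In this region the densities of $\Sigma_n$ are products of functions of $x_1$, $y_1$ and $y_2$, and the three factors move separately. The $y_1$-factor moves as in step 1. The $y_2$-factor moves by $\dot q=4\omega\varkappa q$. The $x_1$-factor moves along a gradient line of $\ell$, with speed proportional to $\mathcal E$, so it stays on $\Gamma_n$. This proves point 2).

Point 1) follows by combining the two steps with weights $\zeta_1$ and $\zeta_2$. ∎

It remains to make the background drift along $\Gamma_n$. We do this with a small time-periodic gradient, which acts as a ratchet. Let $\theta$ be arc length for Otto's metric. Let $\theta_-$ be the beginning of arc $1$, and $\theta_+$ the end of arc $n$.

**Lemma 4.3.** *There are functions $\sigma\in C^\infty(\mathbf T\times\Gamma_n)$, arbitrarily small in $C^\infty$, with the following property. The equation $\dot\theta=\partial_\theta\sigma$ is at rest outside $(\theta_-,\theta_+)$, and its orbits in this interval go from $\theta_-$ to $\theta_+$, monotonically near the two ends.*

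**Proof.** Let $\varpi\ge0$ be smooth and positive exactly on $(\theta_-,\theta_+)$. Let $\eta\not\equiv0$ be smooth, with zero mean and compact support in this interval. For small $\epsilon$ we set
$$\Theta_t(s)=s+\epsilon\big(\eta(s)\cos2\pi t-\eta'(s)\sin2\pi t\big),\qquad\alpha(t)=\frac{2\pi\epsilon^2\int\eta'^2}{\int\varpi\,\Theta_t'^2}>0.$$
Consider the curves $\theta=\Theta_t(s(t))$, where $\dot s=\alpha(t)\varpi(s)$. They behave as required. They are the orbits of a time-periodic vector field of size $O(\epsilon)$ in every $C^k$. The integral of this field over $\Gamma_n$ is
$$\int\big(\partial_t\Theta_t+\alpha\varpi\Theta_t'\big)\Theta_t'\,ds=-2\pi\epsilon^2\int\eta'^2+\alpha\int\varpi\,\Theta_t'^2=0.$$
Hence it has a primitive $\sigma$. ∎

**Proof of theorem 4. Step 1.** We define the potential. Let $\mathcal U_n\subset\mathcal M$ be small, disjoint neighbourhoods of the $\Gamma_n$ on which lemma 4.2 holds. By (3.3), on $\mathcal U_n$ the function $U_*$ is at least
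$$c_0\big(\zeta_1\|\rho-b\|^2+\zeta_2\|\rho-b(1+qh_*)\|^2\big)+\zeta_2G[\varkappa\mathcal E]+w_n,$$
where the norm is total variation. This expression is lower semicontinuous.

It vanishes only on $\Gamma_n$. Indeed, suppose that $\rho=b(1+qh_*)$ with $q\ne0$. Then $G[\varkappa\mathcal E]=\varkappa^2G[\mathcal E]+\mathcal E^2G[\varkappa]$ is positive, because $G[\varkappa]>0$ where $\varkappa=0$. So a zero must satisfy $\rho=b$ and $w_n(b)=0$.

Let $\chi_n$ be a cutoff supported in $\mathcal U_n$ and equal to $1$ near $\Gamma_n$. By compactness, $U_*$ is bounded away from zero where $\chi_n$ is not locally constant. So there is $\delta_n>0$ with $G[\pm\delta_n\chi_n]\le U_*$. The function
$$\hat S_n=\max\big(-\delta_n\chi_n,\ \min(S_n,\delta_n\chi_n)\big)$$
is supported in $\mathcal U_n$ and coincides with $S_n$ near $\Gamma_n$.

We take $\sigma$ from lemma 4.3 and regard it as a function on $\Sigma_n$, independent of $a$. We extend it by lemma 3.1. We multiply the extension by a fixed cutoff, equal to $1$ near $\Gamma_n$ and supported where $|S_n|<\delta_n\chi_n$, and we call the result $\sigma_n$. Finally, we set
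$$U=U_*+\sum_n\big(G[S_n+\sigma_n]-G[S_n]\big).$$
By lemma 4.3, the $n$-th term can be made as small as we like in the Fréchet space of smooth potentials. We choose the terms so that the series converges there. Then $\mathcal P=I-U$ is a smooth potential.

**Step 2.** We show that $\lambda=0$. Along a smooth closed curve, the function $t\mapsto(\hat S_n+\sigma_n)(t,\rho_t)$ is Lipschitz. Its derivative vanishes when $\rho_t\notin\mathcal U_n$.

At almost every other time, its derivative is that of $S_n+\sigma_n$ or that of $\pm\delta_n\chi_n$; the second case occurs only outside the support of $\sigma_n$. In each case the function $S$ in question satisfies $G[S]\le U$, by lemma 4.2 and step 1. By (3.2),
$$\int_{\{t:\ \rho_t\in\mathcal U_n\}}\Big[\frac12\int|v|^2\rho+U\Big]dt\ge\int_0^m\frac d{dt}(\hat S_n+\sigma_n)\,dt=0.$$
Outside the sets $\mathcal U_n$ we have $U=U_*\ge0$. Thus every closed curve has nonnegative action.

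For a closed curve in $\Sigma_n$, close to $\Gamma_n$, lemma 4.2 and (3.2) give
$$A=\frac12\int_0^m\!\!\int|v-\nabla(S_n+\sigma_n)'|^2\rho\,dx\,dt.\tag{4.8}$$
This vanishes for the constant curve $r_{\theta_+}$. Hence $\lambda=0$.

**Step 3.** We find the static curves. By lemmas 3.1 and 4.2, the velocity $\nabla(S_n+\sigma_n)'$ defines a flow on $\Sigma_n$ near $\Gamma_n$.

Along $\Gamma_n$, the directions $\partial_\theta$ and $\partial_{a_m}$ are orthogonal: the potential $\vartheta$ of the first depends only on $x_1$, while the second has zero $x_1$-marginal. So $\Gamma_n$ is invariant and carries the flow of lemma 4.3.

Near $\theta_\pm$, the densities of $\Sigma_n$ are products of $r_\theta(x_1)$ and of a function of $(a,y_1)$, and the metric is a product. There the flow is
$$\dot\theta=\partial_\theta\sigma,\qquad\dot a_m=\begin{cases}+\mu_ma_m&\text{near }\theta_-,\\-\mu_ma_m&\text{near }\theta_+,\end{cases}\qquad m=1,\dots,n.$$

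Fix $\theta_0$ slightly larger than $\theta_-$, and let $\gamma^a$ be the orbit through $(\theta_0,a)$ at time $0$. As $t\to-\infty$, it tends to $r_{\theta_-}$. The orbit $\gamma^0$ enters the product region near $\theta_+$ in finite time. By continuity, the same is true of $\gamma^a$ for small $a$, and then $\gamma^a$ tends to $r_{\theta_+}$. For small $a$, the whole orbit stays close to $\Gamma_n$.

Given $j\in\mathbf N$, we build a closed curve in $\Sigma_n$. It follows $\gamma^a$ on $[-j,j]$ and moves to $r_{\theta_+}$ in unit time. It then runs along arcs $n+1,\dots,2n$ of $\Gamma_n$, at constant speed and in time $j$. Finally it moves from $r_{\theta_-}$ to $\gamma^a_{-j}$ in unit time.

In (4.8), the first piece contributes nothing, and the two connections contribute $o(1)$ as $j\to\infty$. The return trip contributes $O(1/j)$, because the flow is at rest on those arcs. Thus $\gamma^a$ is static for every small $a\in\mathbf R^n$.

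The map $a\mapsto\gamma^a_0$ is continuous and injective, so the Aubry set contains an $n$-dimensional cube. Since $n$ is arbitrary, the theorem is proved. ∎
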